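\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Complete intersections and the $G_2$ constant term]{Complete intersections, positivity of the $G_2$ constant term and factorial ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complete intersections, Euler characteristic, $q$-factorial ratios, Macdonald--Morris identities, Kneser's theorem}

\begin{abstract}
We prove that the $q$-analogue of Askey's factorial ratio, the Macdonald--Morris constant term of type $G_2$, has non-negative coefficients for all values of its two parameters. This settles an open problem of Warnaar and Zudilin. The polynomial is realized as the Hilbert series of a finite dimensional complete intersection ring, and its inverse as the graded Euler characteristic of an Ext-algebra. The existence of the ring follows from Kneser's addition theorem.

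The same method applies to all dilations of $51$ of the $52$ sporadic factorial ratios of height one. For the last one we show that such a ring does not exist in general.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper uses complete intersection rings to prove that certain quotients of $q$-factorials have non-negative coefficients. Our starting point is an idea of Frenkel, Stroppel and Sussan \cite{FSS}. To categorify the denominators of the Jones--Wenzl projector, they use that the cohomology ring $H$ of a partial flag variety is a complete intersection. Its Hilbert series is a quantum multinomial coefficient, and the inverse of this coefficient is the graded Euler characteristic of $\Ext^*_H(\mC,\mC)$. We apply this mechanism to quotients for which no variety is available, so that the ring has to be constructed from the quotient itself.

Let $[k]=1+q+\cdots+q^{k-1}$ and $[k]!=[1][2]\cdots[k]$. For tuples $\ba=(a_1,\ldots,a_r)$ and $\bb=(b_1,\ldots,b_s)$ of positive integers set
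$$D(\ba;\bb)=\frac{[a_1]!\cdots[a_r]!}{[b_1]!\cdots[b_s]!}.$$
We only consider {\it balanced} pairs, meaning $\sum a_i=\sum b_j$. The number $s-r$ is the {\it height}. The quotient is a polynomial if {\it Landau's criterion} holds, that is, if $\sum\lfloor a_ix\rfloor\geq\sum\lfloor b_jx\rfloor$ for all $x\geq0$. Warnaar and Zudilin \cite{WZ1} conjectured that its coefficients are then non-negative. They proved this for the three infinite families of height one.

The example to which they return in \cite{WZ2} and \cite{WZ3} is
\begin{equation}\label{Askey}
A(m,n)=\frac{[3m+3n]!\,[3n]!\,[2m]!\,[2n]!}{[2m+3n]!\,[m+2n]!\,[m+n]!\,[m]!\,[n]!\,[n]!}.
\end{equation}
It has height two, and its integrality at $q=1$ was the subject of a problem of Askey \cite{As}. Habsieger \cite{Hab} and Zeilberger \cite{Ze} proved that $A(m,n)$ is the constant term of
$$\prod_{\alpha>0}\prod_{i=1}^{k_\alpha}(1-q^{i-1}e^{-\alpha})(1-q^{i}e^{\alpha}),$$
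where $\alpha$ runs through the positive roots of $G_2$, with $k_\alpha=m$ for short roots and $k_\alpha=n$ for long roots. Hence $A(m,n)$ is a polynomial. The constant term is an alternating sum, however, and the positivity of $A(m,n)$ is left open in \cite{WZ2}, \cite{WZ3}.

Our main result, Theorem \ref{G2}, shows that $A(m,n)$ is the Hilbert series of a finite dimensional graded complete intersection for all $m,n\geq0$. In particular its coefficients are non-negative.

As a second application we consider height one. By Bober's classification \cite{Bo} there are, besides the three infinite families, $52$ sporadic pairs. Positivity of their dilations $D(N\ba;N\bb)$ was checked by computer for finitely many $N$ in \cite{WZ1}, \cite{WZ3}. Theorem \ref{heightone} proves it for all $N$ for $51$ of these pairs. We do not settle the remaining pair, and Proposition \ref{exception} shows that complete intersections cannot settle it. We make no claim about arbitrary pairs.

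The use of regular sequences for such positivity questions is not new. It appears in Haiman's work on rational Catalan numbers \cite{Hai} and is studied systematically by Billey and Swanson \cite{BS}. The closest earlier papers are those of Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida \cite{GLY} and of Yang and Zhong \cite{YZ}. The first applies a numerical semigroup criterion, recalled in Proposition \ref{criterion}, to quotients of two $q$-binomial coefficients. The second verifies the criterion for all polynomial quotients of two $q$-binomial coefficients with the same upper index, working modulo a generator of the semigroup. There the generators and the relations each occupy one interval of degrees. For $A(m,n)$ they occupy several intervals, which may alternate, and generators occur with multiplicity. Our tool for this situation is Lemma \ref{kneser}. The idea of applying Kneser's theorem modulo an element of a semigroup comes from work of Dixmier \cite{Di} and Lev \cite{Le} on the Frobenius problem.

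\subsection*{Organization of the paper}
There are three parts. Part I translates the existence of the complete intersection into a counting problem and develops two tools for it. Part II contains the proof of the main theorem. Part III treats height one and ends with the limits of the method.

\section*{Part I}
\section{Factorial ratios and fractional Euler characteristics}
\subsection{Weights and degrees}
Let $e\colon\mZ_{>0}\rightarrow\mZ$ be finitely supported with $\sum_ke(k)=0$, and put
$$D_e=\prod_{k>0}(1-q^k)^{e(k)}.$$
We call $k$ a {\it weight} of multiplicity $-e(k)$ if $e(k)<0$, and a {\it degree} of multiplicity $e(k)$ if $e(k)>0$. Weights and degrees are always counted with multiplicity. For $X\subseteq\mZ$ let $e(X)$ be the sum of $e(k)$ over the positive elements of $X$. This is the number of degrees in $X$ minus the number of weights in $X$. For a balanced pair we have $D(\ba;\bb)=D_e$ with
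\begin{equation}\label{edef}
e(k)=\#\{i\mid a_i\geq k\}-\#\{j\mid b_j\geq k\}.
\end{equation}

By a {\it monoid} we mean an additive submonoid of $\mN=\{0,1,2,\ldots\}$. An {\it interval} $(x,y]$ is the set of integers $k$ with $x<k\leq y$, and its {\it length} is $y-x$.

\begin{define}
The function $e$ is {\it admissible} if $e(d\mN)\geq0$ for all $d\geq1$. It is {\it regular} if $e(S)\geq0$ for all monoids $S$.
\end{define}

The number $e(d\mN)$ is the multiplicity of the $d$-th cyclotomic polynomial in $D_e$. Hence $e$ is admissible if and only if $D_e$ is a polynomial.

\subsection{Complete intersections}
The following criterion is known, see \cite{GLY}. We include the short proof.

\begin{prop}\label{criterion}
The function $e$ is regular if and only if $D_e$ is the Hilbert series of a finite dimensional, positively graded complete intersection over $\mC$.
\end{prop}

\begin{proof}
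Let $w_1,\ldots,w_t$ be the weights and $d_1,\ldots,d_t$ the degrees. Let $R=\mC[x_1,\ldots,x_t]$ with $\deg x_j=w_j$, and let $V=\bigoplus_iR_{d_i}$.

Assume that $e$ is regular. For $\emptyset\neq J\subseteq\{1,\ldots,t\}$ let $T_J\subset\mC^t$ be the torus of points whose non-zero coordinates are exactly those in $J$. The monoid generated by the $w_j$, $j\in J$, contains at least $|J|$ weights, hence at least $|J|$ of the $d_i$. For each such $i$, the vanishing of $f_i\in R_{d_i}$ at a given point of $T_J$ is a non-trivial linear condition. Therefore
$$\{(x,f)\in T_J\times V\mid f_1(x)=\cdots=f_t(x)=0\}$$
has dimension at most $\dim V$. Its non-empty fibres over $V$ are stable under the grading action of $\mC^*$ and so have positive dimension. Thus it does not dominate $V$. It follows that a general $f\in V$ vanishes only at the origin. Then $f_1,\ldots,f_t$ is a regular sequence, and $R/(f_1,\ldots,f_t)$ has Hilbert series $D_e$.

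Conversely, consider a finite dimensional graded complete intersection with Hilbert series $D_e$. For each $k$, the number of its relations of degree $k$ minus the number of its generators of degree $k$ is $e(k)$. Given a monoid $S$, set to zero all generators whose degree is not in $S$. All relations whose degree is not in $S$ then vanish. The quotient is still finite dimensional, so $e(S)\geq0$.
\end{proof}

The next statement extends the realization of inverse quantum multinomial coefficients in \cite{FSS}.

\begin{corollary}[Categorification of $1/D_e$]\label{euler}
If $e$ is regular, then $D_e\in\mN[q]$. Moreover, for the ring $H=R/(f_1,\ldots,f_t)$ constructed above, the minimal graded free resolution of $\mC$ has Poincar\'e series
$$\prod_{i=1}^t\frac{1+zq^{w_i}}{1-z^2q^{d_i}}.$$
Its value at $z=-1$, the graded Euler characteristic of $\Ext_H^*(\mC,\mC)$, equals $1/D_e$.
\end{corollary}

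\begin{proof}
The coefficients of $D_e$ are the dimensions of the graded pieces of $H$. No degree is a weight, so the $f_i$ have no linear terms. Hence Tate's resolution \cite{Ta} is minimal. It has an exterior generator in homological degree one for each $x_j$, and a divided power generator in homological degree two for each $f_i$.
\end{proof}

\section{Counting weights and degrees in a monoid}
\subsection{Counting modulo an element}
We use Kneser's theorem \cite{Kn} in the following form. Let $X_1,\ldots,X_p$ be non-empty subsets of a finite abelian group, let $C=X_1+\cdots+X_p$, and let $G$ be the stabilizer of $C$. Then
\begin{equation}\label{Kn}
|C|-|G|\geq\sum_{i=1}^p\big(|X_i+G|-|G|\big).
\end{equation}

\begin{lemma}\label{kneser}
Let $e$ be admissible and $S$ a monoid. Let $l\in S$ be positive, $h\geq1$ an integer and $\sigma\geq0$. Distribute the weights lying in $S$ among multisets $Y_1,\ldots,Y_p$, and assume $\sum_i\max Y_i\leq\sigma+l$, where $\max\emptyset=0$. Assume that for every residue class $\xi$ modulo $l$:
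\begin{enumerate}[(i)]
\item each $Y_i$ has at most $h$ elements in $\xi$,
\item $\xi$ contains at least $h$ degrees greater than $\sigma$,
\item $e(\xi\cap(0,x])\leq0$ for all $x\leq\sigma$.
\end{enumerate}
Then $e(S)\geq0$.
\end{lemma}

\begin{proof}
Let $X_i$ be the image of $Y_i\cup\{0\}$ in $\mZ/l\mZ$. Put $C=X_1+\cdots+X_p$ and let $G=d\mZ/l\mZ$ be its stabilizer. Since $0\in C$, we have $G\subseteq C$. Every class $\xi\in C$ contains an element of $S$ which is at most $\sigma+l$. As $l\in S$, the positive members of $\xi$ missing from $S$ form an initial segment of $\xi\cap(0,\sigma]$.

By (iii) we get $e(S\cap\xi)\geq e(\xi)$ for $\xi\in C$. Summing over $\xi\in G$ gives
$$e(S\cap d\mN)\geq e(d\mN)\geq0.$$
By (ii), the set $S\setminus d\mN$ contains at least $h(|C|-|G|)$ degrees. By (i), it contains at most
$$h\sum_i|X_i\setminus G|\leq h\sum_i\big(|X_i+G|-|G|\big)$$
weights. Now \eqref{Kn} gives $e(S\setminus d\mN)\geq0$.
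\end{proof}

Condition (iii) is automatic if all degrees exceed $\sigma$.

\begin{remark}[Choice of $l$]\label{choice}
Fix a number $M$ and call $S$ {\it sparse} if $S\cap(0,M]=\emptyset$. If $S$ is not sparse, we always take $l=\max(S\cap(0,M])$. Then
$$M/2<l\leq M,$$
and the elements of $S\cap(0,M]$ are distinct modulo $l$. An interval of length at least $l$ meets every class, and one of length at most $jl$ meets every class at most $j$ times.
\end{remark}

\subsection{Counting multiples}
For sparse monoids we will send each weight to a multiple which is a degree. The next lemma controls coincidences between these multiples.

\begin{lemma}\label{blocks}
Let $S$ be a monoid, $I$ an interval and $c\geq2$ an integer. Let $P,P'\subset S$ be finite sets with $cp\in I$ for all $p\in P$ and $(c+1)p'\in I$ for all $p'\in P'$. Then
$$|S\cap I|\geq|P|+|P'|,$$
unless $P=\{(c+1)g\}$ and $P'=\{cg\}$ for an integer $g$ such that $2g$ exceeds the length of $I$.
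\end{lemma}

\begin{proof}
All sums of $c$ elements of $P$ lie in $S\cap I$, and there are at least $c(|P|-1)+1$ of them. The same holds for $P'$ and $c+1$. If $|P|\neq|P'|$ and $k$ is the larger number, we obtain at least $2k-1\geq|P|+|P'|$ elements. If $|P|=|P'|=k\geq2$, we obtain at least $3k-2\geq2k$.

It remains to consider $P=\{p\}$ and $P'=\{p'\}$ with $cp=(c+1)p'$. Then $p=(c+1)g$ and $p'=cg$. Both $cp+g=p+cp'$ and $cp-g=(c-1)p+p'$ lie in $S$. If $I$ has length at least $2g$, it contains one of them in addition to $cp$.
\end{proof}

\section*{Part II}
\section{The constant term of type $G_2$}
\begin{theorem}[Positivity in type $G_2$]\label{G2}
For all integers $m,n\geq0$, the polynomial $A(m,n)$ is the Hilbert series of a finite dimensional graded complete intersection $H$. In particular $A(m,n)\in\mN[q]$, and $\Ext^*_H(\mC,\mC)$ has graded Euler characteristic $1/A(m,n)$.
\end{theorem}

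Let $e$ be the function \eqref{edef} attached to \eqref{Askey}. It is admissible, since $A(m,n)$ is a polynomial by \cite{Hab}, \cite{Ze}. We have to show that it is regular. Put
$$I_1=(m+n,2n],\qquad I_2=(m+2n,3n],\qquad T=(2m+3n,3m+3n],$$
and let $u=\min(2m,3n)$ and $v=\max(2m,3n)$. Cancelling in \eqref{Askey} gives the following weights and degrees. The last column fixes the number $M$ from Remark \ref{choice}.
{\small
$$\begin{array}{c|c|l|l|c}
&\text{range}&\text{weights}&\text{degrees}&M\\ \hline
\text{A}&2n\leq m&(0,n],\ (0,n],\ (2n,m],\ (3n,m+n]&(m+2n,2m],\ T&m\\
\text{B}&n\leq m\leq2n&(0,n],\ (0,n],\ (v,m+2n]&(m,2n],\ (m+n,u],\ T&n\\
\text{C}&m\leq n\leq2m&(0,n],\ (0,m]&(n,2m],\ I_1,\ I_2,\ T&m\\
\text{D}&2m\leq n&(0,n],\ (0,m],\ (2m,n]&I_1,\ I_2,\ T&n-m
\end{array}$$}

\begin{ex}
For $m=3$, $n=2$ we are in case B. The weights are $1,1,2,2,7$ and the degrees are $4,6,13,14,15$. One can take
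$$H=\mC[x_1,\ldots,x_5]/(x_1^{13},x_2^{15},x_3^2,x_4^3,x_5^2).$$
In general we use the generic relations from Proposition \ref{criterion}.
\end{ex}

\subsection{Monoids with a small element}
\begin{prop}\label{dense}
If $S$ is not sparse, then $e(S)\geq0$.
\end{prop}

\begin{proof}
We apply Lemma \ref{kneser} with $l$ as in Remark \ref{choice}. In each case $Y_1\subseteq(0,l]$.

{\it Case A.} Take $\sigma=m+2n$ and
$$Y_1=S\cap\big((0,n]\cup(2n,m]\big),\quad Y_2=S\cap(0,n],\quad Y_3=S\cap(3n,m+n].$$
All degrees exceed $\sigma$. The set $Y_3$ lies in an interval of length $m-2n<2l$. If $m-2n\leq l$, take $h=1$ and use $T$ for (ii). Otherwise take $h=2$; then both intervals of degrees have length at least $l$.

{\it Case B.} Take $\sigma=m+3n$, $h=1$ and
$$Y_1=Y_2=S\cap(0,n],\qquad Y_3=S\cap(v,m+2n].$$
The intervals $(v,m+2n]$ and $(m+n,u]$ both have length $\min(m-n,2n-m)\leq n/2<l$. This gives (i). The interval $T$ lies above $\sigma$ and has length $m\geq l$, which gives (ii).

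For (iii), note that the first positive member of a class is a double weight and precedes all degrees. The class has at most two members in $(m,2n]$ and at most one in $(m+n,u]$. So there is nothing to check unless it has all three. In that case there is an $x>m$ in the class with $x+l\leq2n$ and $x+2l\leq2m$. Then $2l<m<x$ and $x-l\leq2n-2l<n$. Hence $x-2l$ and $x-l$ are both double weights, and (iii) holds again.

{\it Case C.} Take $\sigma=m+n$ and
$$Y_1=Y_2=S\cap(0,m],\qquad Y_3=S\cap(m,n].$$
We have $n-m\leq m<2l$. If $n-m\leq l$, take $h=1$ and use $T$ for (ii). Otherwise take $h=2$ and use $I_2$ and $T$. The degrees up to $\sigma$ form the interval $(n,2m]$, of length at most $m<2l$. A class has at most two members there, and they are preceded by a double weight. This gives (iii).

{\it Case D.} Take $\sigma=n$. Let $Y_1$ consist of the weights in $S\cap(0,n-m]$ and $Y_2$ of those in $S\cap(n-m,n]$. All degrees exceed $\sigma$, and all multiplicities are at most two. If $m\leq l$, take $h=2$ and use $I_1$ and $I_2$ for (ii). If $l<m$, take $h=3$ and use $I_1$, $I_2$ and $T$. In the latter case a class has at most two members in $(n-m,n]$, because $m\leq n-m<2l$. It has at most one member in $(2m,n]$, because $n-2m<2l-m<l$. So $Y_2$ has at most three elements in each class.
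\end{proof}

\subsection{Sparse monoids}
\begin{prop}\label{sparse}
If $S$ is sparse, then $e(S)\geq0$.
\end{prop}

\begin{proof}
In case A, a weight $p\in S$ has multiplicity one and satisfies $\max(m,3n)<p\leq m+n$. Hence $3p\in T$. In case B, it has multiplicity one and satisfies $\max(2m,3n)<p\leq m+2n$. Hence $2m+3n<2p\leq2m+4n$, and $2p\in T$. In both cases we have an injection from the weights in $S$ to the degrees in $S$.

We treat cases C and D together. Here $M=\max(m,n-m)$, and the weights in $S$ are the elements of $P=S\cap(M,n]$. An element $p\in P$ has multiplicity two if $p>2m$, and multiplicity one otherwise. Put $\mu=n-M=\min(m,n-m)$. Each of $I_1$, $I_2$, $T$ has length at least $\mu$.

{\it Step 1.} Assume that $P$ contains $2g$ and $3g$ for some integer $g$. Then $g<\mu$, and $S$ contains all multiples of $g$ from $2g$ on. Let $\xi$ be a class modulo $g$ containing some $p\in P$. If $x\in\xi$ and $x>m+n$, then $x-p>m>g$, so $x\in S$. Thus $S$ contains all members of $\xi$ in $I_1$, $I_2$ and $T$.

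Put $j=\lfloor\mu/g\rfloor\geq1$. Then $S\cap\xi$ contains at least $3j$ degrees. It contains at most $j+1$ elements of $P$, hence at most $2j+2$ weights. This gives $e(S\cap\xi)\geq0$, except possibly if $j=1$ and $\xi$ has two members in $(2m,n]$. In that case $n-m>m+g>2g$. So $I_1$ contains two members of $\xi$, and $S\cap\xi$ contains at least four degrees. Classes not meeting $P$ contribute no weights. Hence $e(S)\geq0$.

{\it Step 2.} Assume that there is no such $g$. We assign to every $p\in P$ a first multiple:
$$\begin{array}{l|l}
p\leq\frac{m+2n}{4}&3p\in I_1\\[2pt]
\frac{m+2n}{4}<p\leq\frac{2m+3n}{6}&4p\in I_2\\[2pt]
\frac{2m+3n}{6}<p\leq\frac{m+n}{2}&6p\in T\\[2pt]
\frac{m+n}{2}<p&2p\in I_1
\end{array}$$
To check the first row, $p>m$ and $p>n-m$ give $3p>m+n$, while $4p\leq m+2n<p+2n$ gives $3p<2n$. In the second row, $6p\leq2m+3n<2p+3n$ gives $4p<3n$. The other inequalities are immediate.

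If $p>2m$, then $2p>2m+(n-m)=m+n$, so $p$ belongs to the last row. We assign to such a $p$ a second multiple:
$$\begin{array}{l|l}
3p>m+2n&3p\in I_2\\
3p\leq m+2n,\quad 4p\leq3n&4p\in I_2\\
3p\leq m+2n,\quad 4p>3n&5p\in T
\end{array}$$
In the second row we have $4p>2m+2n$. In the third row we have $5p=4p+p>3n+2m$ and $5p=6p-p<(2m+4n)-(n-m)=3m+3n$.

Now $I_1$ receives the multipliers $2,3$, the interval $I_2$ the multipliers $3,4$, and $T$ the multipliers $5,6$. No element of $P$ is sent twice to the same interval. It therefore suffices to exclude the exceptional case of Lemma \ref{blocks} for each of the three intervals.
\begin{itemize}
\item For $I_1$ it is excluded by our assumption.
\item For $I_2$ the element with multiplier $3$ would be $4g$, with $2m<4g\leq n$. Then $2g\leq n/2<n-m$, which is the length of $I_2$.
\item For $T$ the element with multiplier $5$ would be $p=6g$, with $3p\leq m+2n<m+2(p+m)$. Then $p<3m$, so $2g<m$, which is the length of $T$.
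\end{itemize}
Hence $S$ contains at least as many degrees as weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{G2}]
By Propositions \ref{dense} and \ref{sparse}, the function $e$ is regular. Now apply Proposition \ref{criterion} and Corollary \ref{euler}.
\end{proof}

\section*{Part III}
\section{Factorial ratios of height one}
Bober \cite[Theorem 1.2]{Bo} proved that a balanced pair of height one satisfying Landau's criterion is, after cancelling common entries, either of one of the forms
$$(m+n;m,n),\qquad(2m,n;m,2n,m-n),\qquad(2m,2n;m,n,m+n),$$
or a dilation $(N\ba;N\bb)$ of one of $52$ sporadic pairs. All $52$ are listed in the course of this section. We call
\begin{equation}\label{exc}
(24,9,6,4;\,18,12,8,3,2)
\end{equation}
the {\it exceptional pair}.

\begin{theorem}[Sporadic ratios]\label{heightone}
Let $(\ba;\bb)$ be a sporadic pair other than \eqref{exc}. For every $N\geq1$, the polynomial $D(N\ba;N\bb)$ is the Hilbert series of a finite dimensional graded complete intersection.
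\end{theorem}

The three infinite families have non-negative coefficients by \cite{WZ1}. We therefore obtain the following.

\begin{corollary}
The positivity conjecture of Warnaar and Zudilin holds for all balanced pairs of height one, except possibly for dilations of \eqref{exc}.
\end{corollary}

For the proof we fix $N$. When discussing a sporadic pair we measure all numbers in units of $N$; for instance $(2,3]$ stands for $(2N,3N]$. The function $e$ is admissible by Landau's criterion. We show that it is regular in three groups of cases.

\subsection{A long interval of degrees}
The following criterion holds in arbitrary height.

\begin{prop}\label{long}
Let $e$ be admissible. Let $c_i$ be the largest weight of multiplicity at least $i$, with $c_i=0$ if there is none. Assume that the degrees contain an interval of length at least $c_1$, and that all degrees exceed $\sigma=c_2+c_3+\cdots$. Then $e$ is regular.
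\end{prop}

\begin{proof}
Take $M=c_1$. A sparse monoid contains no weights. For any other monoid apply Lemma \ref{kneser} with $h=1$ and $Y_i=\{k\in S\mid k>0,\ e(k)\leq-i\}$.
\end{proof}

Consider a pair $(a_1,a_2;b_1,b_2,b_3)$ with $a_1>b_1>b_2>b_3>a_2$. Its weights are $(0,b_2]$ and $(a_2,b_3]$. Its degrees form the interval $(b_1,a_1]$ of length $b_2+b_3-a_2>b_2$. So Proposition \ref{long} applies. This covers $17$ sporadic pairs:
{\small
$$\begin{array}{llll}
(9,1;5,3,2)&(12,1;6,4,3)&(12,1;8,3,2)&(12,2;7,4,3)\\
(12,3;6,5,4)&(14,1;7,5,3)&(15,1;8,5,3)&(15,1;9,5,2)\\
(15,2;10,4,3)&(15,4;8,6,5)&(18,1;9,6,4)&(18,2;9,6,5)\\
(20,1;10,7,4)&(20,1;10,8,3)&(20,3;10,9,4)&(24,1;12,8,5)\\
(30,1;15,10,6)
\end{array}$$}
It also applies to the following $15$ pairs.
{\small
$$\begin{array}{l|l|l|c|c}
\text{pair}&\text{weights}&\text{degrees}&c_1&\sigma\\ \hline
(10,6,1;7,5,3,2)&(0,3],(1,2]&(5,6],(7,10]&3&2\\
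(15,6,1;12,5,3,2)&(0,3],(1,2]&(5,6],(12,15]&3&2\\
(12,3,2;6,6,4,1)&(0,1],(2,6],(3,4]&(6,12]&6&4\\
(18,3,2;9,7,6,1)&(0,1],(2,7],(3,6]&(9,18]&7&6\\
(18,4,3;9,8,6,2)&(0,2],(3,8],(4,6]&(9,18]&8&6\\
(20,3,2;10,8,6,1)&(0,1],(2,8],(3,6]&(10,20]&8&6\\
(24,4,1;12,8,7,2)&(0,8],(1,2],(4,7]&(12,24]&8&7\\
(24,4,3;12,9,8,2)&(0,2],(3,9],(4,8]&(12,24]&9&8\\
(24,5,2;12,10,8,1)&(0,1],(2,10],(5,8]&(12,24]&10&8\\
(30,3,2;15,10,6,4)&(0,10],(2,6],(3,4]&(15,30]&10&10\\
(30,5,3;15,10,7,6)&(0,10],(3,7],(5,6]&(15,30]&10&13\\
(30,5,4;15,10,8,6)&(0,10],(4,8],(5,6]&(15,30]&10&14\\
(30,5,3;15,12,10,1)&(0,1],(3,12],(5,10]&(15,30]&12&10\\
(30,5,4;15,12,10,2)&(0,2],(4,12],(5,10]&(15,30]&12&10\\
(30,5,3,2;15,10,8,6,1)&(0,1],(2,10],(3,8],(5,6]&(15,30]&10&14
\end{array}$$}

\subsection{A shorter interval of degrees}
\begin{lemma}\label{short}
The function $e$ is regular for the following $17$ pairs.
{\footnotesize
$$\begin{array}{l|l|l|c|l|c}
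\text{pair}&\text{weights}&\text{degrees}&M&Z_2;\ Z_3&c\\ \hline
(9,2;6,4,1)&(0,1],(2,4]&(6,9]&3&(3,4]&2\\
(12,2;9,4,1)&(0,1],(2,4]&(9,12]&3&(3,4]&3\\
(12,3;8,6,1)&(0,1],(3,6]&(8,12]&4&(4,6]&2\\
(14,3;9,7,1)&(0,1],(3,7]&(9,14]&5&(5,7]&2\\
(15,2;10,6,1)&(0,1],(2,6]&(10,15]&5&(5,6]&2\\
(15,4;12,5,2)&(0,2],(4,5]&(12,15]&3&(4,5]&3\\
(18,4;12,9,1)&(0,1],(4,9]&(12,18]&6&(6,9]&2\\
(20,3;12,10,1)&(0,1],(3,10]&(12,20]&8&(8,10]&2\\
(12,5;10,4,3)&(0,3]&(4,5],(10,12]&2&(2,3]&*\\
(15,7;14,5,3)&(0,3]&(5,7],(14,15]&2&(2,3]&*\\
(18,5,3;10,9,6,1)&(0,1],(3,9],(5,6]&(10,18]&8&(5,6]\cup(8,9]&2\\
(24,7,4;14,12,8,1)&(0,1],(4,12],(7,8]&(14,24]&10&(7,8]\cup(10,12]&2\\
(30,9,5;18,15,10,1)&(0,1],(5,15],(9,10]&(18,30]&12&(9,10]\cup(12,15]&2\\
(20,7,2;14,10,4,1)&(0,1],(2,4],(7,10]&(14,20]&6&(7,10]&2\\
(20,6,1;12,10,3,2)&(0,3],(1,2],(6,10]&(12,20]&8&(8,10];\ (1,2]&2\\
(14,6,4;12,7,3,2)&(0,2],(6,7]&(3,4],(12,14]&2&(6,7]&2\\
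(20,9,6;18,10,4,3)&(0,3],(9,10]&(4,6],(18,20]&2&(2,3];\ (9,10]&2
\end{array}$$}
\end{lemma}

\begin{proof}
Let $S$ be sparse. The weights greater than $M$ have multiplicity one, and multiplication by $c$ sends them to degrees. In the first row marked $*$, multiply $(2,\frac52]$ by $2$ and $(\frac52,3]$ by $4$. In the second, multiply $(2,\frac73]$ by $3$, $(\frac73,\frac52]$ by $6$ and $(\frac52,3]$ by $2$. In both rows the images are disjoint sets of degrees. Hence $e(S)\geq0$.

Let $S$ be not sparse. We apply Lemma \ref{kneser} with $h=1$. Let $Y_1$ contain one copy of each weight in $S\cap(0,M]$, and let $Y_i=S\cap Z_i$ for $i=2,3$, where $Z_3=\emptyset$ if it is not listed. Put $\sigma=\max Z_2+\max Z_3$. Each $Z_i$ lies in an interval of length at most $M/2<l$, which gives (i). In each row there is an interval of degrees of length $M$ above $\sigma$, which gives (ii). All degrees exceed $\sigma$, except in the last two rows.

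In these two rows we have $1<l\leq2$, and the first positive member of every class is a weight. In the first of them a class has at most one member in $(3,4]$, so (iii) holds. In the second, a class has at most two members in $(4,6]$. If it has two, say $x$ and $x+l$, then it also has two members in $(0,3]$. This is clear for $l\leq\frac32$. For $l>\frac32$ we have $0<x-2l$ and $x-l\leq6-2l<3$. So (iii) holds here too.
\end{proof}

\subsection{Two intervals of degrees of equal length}
\begin{lemma}\label{two}
The function $e$ is regular for $(9,4;8,3,2)$ and $(10,6;9,5,2)$.
\end{lemma}

\begin{proof}
The weights are $(0,2]$. The degrees are $(\beta-1,\beta]$ and $(\gamma-1,\gamma]$, with $(\beta,\gamma)=(4,9)$ and $(6,10)$ respectively. Take $M=1$. If $S$ is not sparse, apply Lemma \ref{kneser} with $h=2$, $\sigma=2$, $Y_1=S\cap(0,1]$ and $Y_2=S\cap(1,2]$.

Let $S$ be sparse and $P=S\cap(1,2]$. For the first pair, multiply
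$$(1,\tfrac43],\ (\tfrac43,\tfrac32],\ (\tfrac32,2]\quad\text{by}\quad3,\ 6,\ 2.$$
For the second pair, multiply
$$(1,\tfrac65],\ (\tfrac65,\tfrac54],\ (\tfrac54,\tfrac32],\ (\tfrac32,\tfrac53],\ (\tfrac53,2]\quad\text{by}\quad5,\ 8,\ 4,\ 6,\ 3.$$
This sends $P$ to degrees in $S$, and we are done if the map is injective.

Otherwise two distinct elements $p,p'\in P$ have a common multiple which is at most $\beta$. This is clear for a coincidence in $(\beta-1,\beta]$. The only possible coincidence in $(\gamma-1,\gamma]$ is $6p=8p'$, and then $3p=4p'\leq5$. Let $g=\gcd(p,p')$, so that $g<1$ in our units. By Sylvester's theorem, $S$ contains every multiple of $g$ greater than $\operatorname{lcm}(p,p')-p-p'$. In particular it contains every multiple of $g$ greater than $\beta-2$.

Consider a class modulo $g$ with $t\geq1$ members in $P$. The smallest of them is at most $2-(t-1)g$. So $S$ contains all members of the class greater than $\beta-(t-1)g$. At least $\lfloor1/g\rfloor\geq\max(1,t-1)$ of these lie in $(\gamma-1,\gamma]$. If $t\geq2$, another one lies in $(\beta-g,\beta]$. Thus the class contains at least $t$ degrees lying in $S$.
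\end{proof}

\begin{proof}[Proof of Theorem \ref{heightone}]
Proposition \ref{long} and Lemmas \ref{short} and \ref{two} show that $e$ is regular for $32+17+2=51$ sporadic pairs, namely all except \eqref{exc}. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Example: The exceptional pair}
We finish by showing that the exception in Theorem \ref{heightone} is necessary. Here we do not rescale by $N$.

\begin{prop}\label{exception}
Let $(\ba;\bb)$ be the pair \eqref{exc} and let $N\geq1$, $N\neq1,3$. Then $D(N\ba;N\bb)$ is not the Hilbert series of a positively graded complete intersection.
\end{prop}

\begin{proof}
The weights are $(0,2N]$, $(6N,8N]$ and $(9N,12N]$. The degrees are $(3N,4N]$ and $(18N,24N]$. Choose an integer $g$ with $24N/7<g\leq18N/5$. For $N=2,4,5$ one can take $g=7,14,18$, and for $N\geq6$ the interval has length greater than one. The monoid $S$ generated by $2g$ and $3g$ contains the two weights $2g$ and $3g$, but only the single degree $6g$. Hence $e(S)=-1$, and Proposition \ref{criterion} applies.
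\end{proof}

In this example Landau's criterion at $1/g$ is restored by the degree $g$, which does not belong to $S$. Proposition \ref{exception} does not exhibit a negative coefficient, and positivity for this family is not decided here. We also leave open the Macdonald--Morris constant term of type $F_4$, the other root system example singled out in \cite{WZ3}. Finally, the rings in Theorem \ref{G2} are defined by generic equations. It would be interesting to find a natural choice of relations, comparable to the Borel presentation of the cohomology rings used in \cite{FSS}.

\end{document}
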